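\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Multiple points of the Brownian sheet: a short proof]{A short proof that the Brownian sheet has no multiple points in critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G17; secondary 60G15, 60G60}
\keywords{Brownian sheet, multiple points, additive Brownian motion}

\begin{document}

\begin{abstract}
Dalang and Mueller proved that an $N$-parameter Brownian sheet in $\R^d$ a.s.\ has no $k$-multiple points in the critical cases $(k-1)d=2kN$. We give a short proof that uses no potential theory and no small ball estimates. Because the volume of the range of a function is upper semicontinuous, the sheet can be replaced by its small-scale limit, an additive Brownian motion. For this limit, L\'evy's proof that the planar Brownian curve has zero area applies directly.
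\end{abstract}

\maketitle

\section{Introduction and main theorems}

Fix integers $N,d\geq1$. Throughout, $B=(B^1,\ldots,B^d)$ is a Brownian sheet from $\R_+^N$ to $\R^d$. Its components are independent, continuous, centered Gaussian fields, each with covariance
\[
\rho(\bs,\bt)=\prod_{\ell=1}^N(s_\ell\wedge t_\ell),\qquad \bs,\bt\in\R_+^N.
\]
For an integer $k\geq2$, let $M_k$ be the random set of \emph{$k$-multiple points} of $B$, meaning the values that $B$ takes at $k$ or more distinct parameters in $]0,\infty[^N$.

Whether $M_k$ is empty depends on the sign of $(k-1)d-2kN$. Khoshnevisan \cite{K97} showed that $k$-multiple points occur when this number is negative and do not occur when it is positive. When it vanishes, Dalang, Khoshnevisan, Nualart, Wu and Xiao \cite{DKNWX} settled the case $k=2$, and Dalang and Mueller \cite[Theorem~1.1]{DM} settled all $k$. The purpose of this paper is to give a short proof of the theorem of Dalang and Mueller. The classical case $N=1$ and the case of strict inequality need no extra work, so we include them.

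\begin{theorem}\label{th:main}
Let $N\geq1$ and $k\geq2$, and suppose that $(k-1)d\geq2kN$. Then $P\{M_k\neq\varnothing\}=0$.
\end{theorem}

We know of two earlier proofs for the critical cases with $N>1$. The one in \cite{DM} decouples $B$ into $k$ independent sheets by Girsanov's theorem, and then appeals to the capacity estimates of Khoshnevisan and Shi \cite{KS} and to an intersection theorem of Peres \cite{Peres}. It requires a separate argument for parameters that have a coordinate in common. The proof of Dalang, Lee, Mueller and Xiao \cite{DLMX} follows Talagrand \cite{T98}: a harmonizable representation and small ball estimates are used to build a random covering with many scales. Coverings of this kind also underlie the recent work \cite{HLX} on polarity of points. Both proofs yield more than Theorem~\ref{th:main}, namely a decoupling theorem in \cite{DM} and results for other Gaussian fields in \cite{DLMX}, and we do not recover these.

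The proof below needs only the Cameron--Martin theorem, Kolmogorov's continuity theorem and elementary facts about weak convergence. Set
\[
m=kN,\qquad D=(k-1)d,
\]
and let $\lambda$ be Lebesgue measure on $\R^D$. For $\tau=(\bt^1,\ldots,\bt^k)\in(\R_+^N)^k=\R_+^m$, define
\[
X(\tau)=\bigl(B(\bt^1)-B(\bt^k),\ldots,B(\bt^{k-1})-B(\bt^k)\bigr)\in\R^D.
\]
A deterministic shift of $B$ reduces Theorem~\ref{th:main} to the following statement.

\begin{theorem}\label{th:null}
If $D\geq2m$, then $\lambda\bigl(X(]0,\infty[^m)\bigr)=0$ a.s.
\end{theorem}

To prove this, we bound the volume of the range of $X$ by an integral of volumes of magnified small pieces of that range. At almost every $\tau$, the magnified field converges in law to an additive Brownian motion (Lemma~\ref{lem:limit}), whose range has volume zero (Lemma~\ref{lem:levy}). Volume is not a continuous function of the path, but it is upper semicontinuous, and this is the inequality that we need.

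Most of these ideas are old. The scaling and time-reversal argument in Lemma~\ref{lem:levy}, and the plan of deducing that points are not hit from the fact that a range has volume zero, are L\'evy's \cite{Levy}. His method was applied to intersections of Brownian motions by Khoshnevisan \cite{K03} and, together with absolute continuity, to multiple points of the random string by Mueller and Tribe \cite{MT}; see also \cite{MW}. These are the closest antecedents of our proof. Ranges of much more general additive processes are studied in \cite{KXZ}, and the local approximation of the sheet by additive Brownian motion is familiar from \cite{Kendall,DW}. L\'evy's method requires exact scaling and stationary increments, and the latter fails for $B(\bt+\cdot)-B(\bt)$ when $N>1$. Our contribution is the observation that, by semicontinuity, only the small-scale limit needs to have these properties.

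Section~\ref{sec:main} derives Theorem~\ref{th:main} from Theorem~\ref{th:null}, which is then proved in Section~\ref{sec:null}. We assume from now on that $D\geq2m$.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We use the Cameron--Martin theorem \cite[Section~2.4]{Bog} in the following form. If $g\in L^2(\R_+^N,\R^d)$ and $h(\bt)=\int_{[0,\bt]}g(\bs)\,d\bs$, where $[0,\bt]=\prod_\ell[0,t_\ell]$, then the laws of $B$ and $B+h$ on $C(\R_+^N,\R^d)$ have the same null sets. This applies to every smooth $h$ with compact support in $]0,\infty[^N$, with $g=\partial_1\cdots\partial_Nh$.

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:null}]
Let $R_1,\ldots,R_k$ be pairwise disjoint compact boxes in $]0,\infty[^N$ with rational corners, and consider the closed set
\[
\Gamma=\bigl\{f\in C(\R_+^N,\R^d): f(R_1)\cap\cdots\cap f(R_k)\neq\varnothing\bigr\}.
\]
There are countably many such families of boxes, and any $k$ distinct parameters are separated by one of them. It is therefore enough to show that $P\{B\in\Gamma\}=0$.

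Let $R=R_1\times\cdots\times R_k$. By Tonelli's theorem and Theorem~\ref{th:null},
\[
\int_{\R^D}P\{x\in X(R)\}\,dx=E[\lambda(X(R))]=0,
\]
so we can fix $x=(x_1,\ldots,x_{k-1})\in(\R^d)^{k-1}$ with $P\{x\in X(R)\}=0$. Choose a smooth function $h$, with compact support in $]0,\infty[^N$, that equals $-x_i$ on $R_i$ for $i<k$ and vanishes on $R_k$. Then $B+h\in\Gamma$ if and only if $x\in X(R)$. Hence $P\{B+h\in\Gamma\}=0$, and the Cameron--Martin theorem gives $P\{B\in\Gamma\}=0$.
\end{proof}

\begin{remark}
The projections of the $R_i$ onto the axes are allowed to overlap, so this argument includes parameters that have a coordinate in common.
\end{remark}

\section{Proof of Theorem \ref{th:null}}\label{sec:null}

Let $U=[0,1]^m$, and let $\mathcal C=C(U,\R^D)$ with the supremum norm $\|\cdot\|$. For $f\in\mathcal C$, set
\[
V(f)=\lambda(f(U)).
\]
Clearly, $V(f)\leq(2\|f\|)^D$. In addition, \emph{$V$ is upper semicontinuous}, and in particular Borel. Indeed, if $\|g-f\|\leq\delta$, then $g(U)$ lies in the closed $\delta$-neighborhood of the compact set $f(U)$, and the measure of this neighborhood decreases to $V(f)$ as $\delta\downarrow0$.

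For $\tau\in\R_+^m$ and $0<r\leq1$, define a random element of $\mathcal C$ by
\[
X_{\tau,r}(u)=r^{-1/2}\bigl(X(\tau+ru)-X(\tau)\bigr),\qquad u\in U.
\]
Let $\mathcal T$ be the set of $\tau=(\bt^1,\ldots,\bt^k)\in\,]0,\infty[^m$ such that $t^i_\ell\neq t^j_\ell$ for all $\ell$ and all $i\neq j$. Its complement in $\R_+^m$ lies in finitely many hyperplanes, so it has measure zero. Theorem~\ref{th:null} rests on the next proposition.

\begin{proposition}\label{prop}
For each $K\geq1$, $E[V(X_{\tau,r})]$ is bounded over $\tau\in[0,K]^m$ and $0<r\leq1$. For each $\tau\in\mathcal T$, it tends to $0$ as $r\downarrow0$.
\end{proposition}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{th:null}]
Fix an integer $K\geq2$, and let $I=[1/K,K]^m$ and $0<r<1/K$. If $x=X(\sigma)$ with $\sigma\in I$, then $x\in X(\tau+rU)$ for every $\tau$ in the cube $\sigma-rU$. This cube has volume $r^m$ and lies in $[0,K]^m$. Thus, for all $x\in\R^D$,
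\[
r^m\,1_{X(I)}(x)\leq\int_{[0,K]^m}1_{X(\tau+rU)}(x)\,d\tau.
\]
We integrate over $x$ and take expectations. Since
\[
\lambda(X(\tau+rU))=r^{D/2}V(X_{\tau,r})\leq r^mV(X_{\tau,r}),
\]
the result is
\[
E[\lambda(X(I))]\leq\int_{[0,K]^m}E[V(X_{\tau,r})]\,d\tau.
\]
By Proposition~\ref{prop} and bounded convergence, the right-hand side tends to $0$ as $r\downarrow0$. Hence $\lambda(X(I))=0$ a.s., and we let $K\to\infty$.
\end{proof}

The proof of Proposition~\ref{prop} uses two lemmas. By an \emph{additive Brownian motion}, we mean a field of the form
\begin{equation}\label{eq:abm}
Y(u)=\sum_{j=1}^mA_j\beta_j(u_j),\qquad u\in\R_+^m,
\end{equation}
where the $\beta_j$ are independent standard Brownian motions in $\R^d$ and the $A_j$ are arbitrary nonrandom $D\times d$ matrices. The first lemma is L\'evy's argument, written with $m$ parameters.

\begin{lemma}\label{lem:levy}
If $Y$ is an additive Brownian motion, then $\lambda(Y(U))=0$ a.s.
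\end{lemma}

\begin{proof}
Let $w=E[\lambda(Y(U))]$. This is finite because $\sup_{[0,1]}|\beta_j|$ has finite moments of all orders. By Brownian scaling, $E[\lambda(Y(2U))]=2^{D/2}w$. The cube $2U$ is the union of the $2^m$ cubes $e+U$, $e\in\{0,1\}^m$, and $E[\lambda(Y(e+U))]=w$ because $Y(e+\cdot)-Y(e)$ has the law of $Y$. Writing $\one=(1,\ldots,1)$, we have
\[
\lambda(Y(2U))\leq\sum_{e\in\{0,1\}^m}\lambda(Y(e+U))-\lambda\bigl(Y(U)\cap Y(\one+U)\bigr),
\]
and therefore
\begin{equation}\label{eq:overlap}
E\bigl[\lambda\bigl(Y(U)\cap Y(\one+U)\bigr)\bigr]\leq(2^m-2^{D/2})\,w\leq0.
\end{equation}

The $2m$ processes $\beta_j(1\pm s)-\beta_j(1)$, $0\leq s\leq1$, are independent standard Brownian motions. So the two fields $Y^\pm(u)=Y(\one\pm u)-Y(\one)$, $u\in U$, are independent copies of $Y|_U$. The set $Y^-(U)\cap Y^+(U)$ is the translate by $-Y(\one)$ of the intersection in \eqref{eq:overlap}. Consequently,
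\[
0=E\bigl[\lambda\bigl(Y^-(U)\cap Y^+(U)\bigr)\bigr]=\int_{\R^D}\bigl(P\{x\in Y(U)\}\bigr)^2\,dx.
\]
It follows that $P\{x\in Y(U)\}=0$ for almost every $x$, and integrating over $x$ gives $w=0$.
\end{proof}

For the second lemma, we recall Kolmogorov's continuity theorem \cite[Chapter~I, Theorem~2.1 and its proof]{RY}. Let $p>2m$ and $0<\alpha<\frac12-\frac mp$. If a random element $Z$ of $\mathcal C$ satisfies $E[|Z(u)-Z(v)|^p]\leq c|u-v|^{p/2}$ for all $u,v\in U$, then
\begin{equation}\label{eq:kolm}
E\biggl[\biggl(\sup_{u\neq v}\frac{|Z(u)-Z(v)|}{|u-v|^\alpha}\biggr)^{p}\biggr]\leq C,
\end{equation}
where $C<\infty$ depends only on $c$, $p$, $\alpha$ and $m$.

\begin{lemma}\label{lem:limit}
\textup{(a)} Fix $K\geq1$. For $\tau\in[0,K]^m$ and $0<r\leq1$, the moments $E[\|X_{\tau,r}\|^{2D}]$ are uniformly bounded, and the laws of the $X_{\tau,r}$ form a tight family on $\mathcal C$.

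\textup{(b)} For each $\tau\in\mathcal T$, there is an additive Brownian motion $Y$ such that $X_{\tau,r}\to Y|_U$ in law in $\mathcal C$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
(a) For $\bs,\bt\in[0,K+1]^N$, the variance of $B^1(\bs)-B^1(\bt)$ is the volume of the symmetric difference of $[0,\bs]$ and $[0,\bt]$, which is at most $(K+1)^{N-1}\sum_\ell|s_\ell-t_\ell|$. Since $X_{\tau,r}$ is centered Gaussian, this yields
\[
E\bigl[|X_{\tau,r}(u)-X_{\tau,r}(v)|^{2D}\bigr]\leq c\,|u-v|^D,\qquad u,v\in U,
\]
with $c$ independent of $\tau$ and $r$. We apply \eqref{eq:kolm} with $p=2D\geq4m$ and $\alpha=1/5$. Since $X_{\tau,r}(0)=0$, we obtain the moment bound, and tightness follows from Markov's inequality and the Arzel\`a--Ascoli theorem.

(b) By (a), it is enough to prove convergence of finite-dimensional distributions. For $1\leq i\leq k$ and $\bu\in[0,1]^N$, set
\[
Z_{i,r}(\bu)=r^{-1/2}\bigl(B(\bt^i+r\bu)-B(\bt^i)\bigr),
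\]
so that $X_{\tau,r}(\bu^1,\ldots,\bu^k)=\bigl(Z_{i,r}(\bu^i)-Z_{k,r}(\bu^k)\bigr)_{i<k}$. The components of $B$ are i.i.d., so we only compute covariances of the first components $Z^1_{i,r}$. As $r\downarrow0$,
\[
E\bigl[Z^1_{i,r}(\bu)Z^1_{i,r}(\bv)\bigr]
=\frac1r\Biggl(\prod_{\ell=1}^N\bigl(t^i_\ell+r(u_\ell\wedge v_\ell)\bigr)-\prod_{\ell=1}^Nt^i_\ell\Biggr)
\longrightarrow\sum_{\ell=1}^Na_{i,\ell}^2\,(u_\ell\wedge v_\ell),
\]
where $a_{i,\ell}=\bigl(\prod_{n\neq\ell}t^i_n\bigr)^{1/2}$ and empty products equal $1$.

Now let $i\neq j$. Because $\tau\in\mathcal T$, for $(\bs,\bt)$ near $(\bt^i,\bt^j)$ we have
\[
\rho(\bs,\bt)=\varphi(\bs)\psi(\bt),\qquad\text{where }\
\varphi(\bs)=\prod_{\ell:\,t^i_\ell<t^j_\ell}s_\ell,\quad
\psi(\bt)=\prod_{\ell:\,t^i_\ell>t^j_\ell}t_\ell.
\]
Hence, for small $r$,
\[
E\bigl[Z^1_{i,r}(\bu)Z^1_{j,r}(\bv)\bigr]
=\frac1r\bigl(\varphi(\bt^i+r\bu)-\varphi(\bt^i)\bigr)\bigl(\psi(\bt^j+r\bv)-\psi(\bt^j)\bigr)=O(r).
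\]

The fields $Z_{1,r},\ldots,Z_{k,r}$ are centered and jointly Gaussian, so their joint finite-dimensional distributions converge to those of
\[
Z_i(\bu)=\sum_{\ell=1}^Na_{i,\ell}\,\beta_{i,\ell}(u_\ell),\qquad i=1,\ldots,k,
\]
where the $\beta_{i,\ell}$ are $kN=m$ independent standard Brownian motions in $\R^d$. The field $Y(\bu^1,\ldots,\bu^k)=\bigl(Z_i(\bu^i)-Z_k(\bu^k)\bigr)_{i<k}$ is a fixed linear function of the $m$ vectors $\beta_{i,\ell}(u^i_\ell)$, so it has the form \eqref{eq:abm}. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Since $V(f)\leq(2\|f\|)^D$, Lemma~\ref{lem:limit}(a) gives a constant $C_K$ such that $E[V(X_{\tau,r})^2]\leq C_K^2$ for all $\tau\in[0,K]^m$ and $0<r\leq1$. This implies the first assertion.

Let $\tau\in\mathcal T\cap[0,K]^m$ and $\varepsilon>0$. The set $\{V\geq\varepsilon\}$ is closed in $\mathcal C$, because $V$ is upper semicontinuous. By Lemma~\ref{lem:limit}(b), the portmanteau theorem and Lemma~\ref{lem:levy},
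\[
\limsup_{r\downarrow0}P\{V(X_{\tau,r})\geq\varepsilon\}\leq P\{\lambda(Y(U))\geq\varepsilon\}=0.
\]
On the other hand, the Cauchy--Schwarz inequality gives
\[
E[V(X_{\tau,r})]\leq\varepsilon+C_K\bigl(P\{V(X_{\tau,r})\geq\varepsilon\}\bigr)^{1/2}.
\]
Letting $r\downarrow0$ and then $\varepsilon\downarrow0$ proves the second assertion. The proofs of Theorems~\ref{th:null} and~\ref{th:main} are now complete.
\end{proof}

\end{document}
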